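\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{\Large\bf A short proof of rapid mixing for stochastic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dieker and Vempala showed that the stochastic billiard on the boundary of a convex body in $\R^n$,
with diameter $D$ and curvature at most $\cC$, mixes in $O(\cC^2n^2D^2)$ steps from a warm start.
We derive their theorem from one differentiation of a reweighted transition density and the
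classical Poincar\'e inequality on a convex surface.
The proof covers every dimension $n\ge2$ and gives an absolute spectral gap of at least
$1/(50\,\cC^2n^2D^2)$.
\end{abstract}

\section{Introduction}

A natural way to draw a random point from the boundary of a convex body is to let a particle bounce
around inside it, choosing a fresh direction from the cosine law at each impact.
The points of impact form a Markov chain, known as the stochastic billiard or running
shake-and-bake \cite{Boender}, whose equilibrium is the uniform distribution on the boundary.
Dieker and Vempala \cite{DV} proved that this chain mixes in polynomial time when the curvature of
the boundary is bounded. This paper gives a simpler proof of their theorem.

\paragraph{The original proof.}
The argument in \cite{DV} is based on conductance, and most of the work goes into two estimates for
a single step. The first bounds a quantile of the step length from below, by way of the local volume
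of the body. The second shows that steps from nearby points overlap. It removes four exceptional
sets, whose probabilities are estimated through Gaussian limits as $n\to\infty$, and compares the
two transition densities factor by factor on what remains.
An isoperimetric inequality for the boundary then bounds the conductance, and a theorem of Lov\'asz
and Simonovits \cite{LS} converts this into a mixing rate.

\paragraph{Our proof.}
We weight the transition density by one extra factor of the outgoing cosine and differentiate it with
respect to the starting point. The derivative has three terms, and the inscribed tangent balls bound
each of them on \emph{every} chord. There are thus no exceptional sets, step length quantiles or
asymptotics. By Cauchy--Schwarz, the one-step average of a function is then close to a function with
small gradient, and the Poincar\'e inequality shows that the chain contracts variance.
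Conductance is not used.

\paragraph{Related work.}
The way we pass from a gradient bound to a spectral gap is not new.
The closest work is that of Andrieu and Power \cite{AP}, who transfer Poincar\'e inequalities on
$\R^n$ to Markov chains by means of an auxiliary smoothing kernel with bounded Fisher information.
Our reweighted density is such a kernel. We compare with the conditional variance of a step where
they use the Dirichlet form, which lets us treat the negative spectrum too.
Bounds on a gradient by a conditional variance are called reverse Poincar\'e inequalities
\cite{BE}, and Klartag and Ordentlich \cite[Theorem~1.1]{KO} prove a contraction of the same form as
ours for the Gaussian channel. Kook and Vempala \cite{KV} bound the spectral gap of hit-and-run in
terms of a Poincar\'e constant.
The Poincar\'e inequality we need is due to Li and Yau \cite{LY}. It is the $L^2$ counterpart of the
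isoperimetric inequality quoted in \cite{DV}, and we reproduce its short proof.
What this paper adds is the choice of weight and the estimate in Section~\ref{sec:step}.

Exponential ergodicity of stochastic billiards in general domains is studied in \cite{Comets,Evans},
and F\'etique \cite{Fetique} obtains explicit rates, mainly in the plane.
A recent account of the algorithmic literature can be found in \cite{JCTF}.

\paragraph{Bounded curvature.}
Let $K\subset\R^n$, $n\ge2$, be a convex body with diameter $D$.
As in \cite{DV}, we say that $\partial K$ has \emph{curvature at most $\cC$} if every
$x\in\partial K$ belongs to a closed ball of radius $1/\cC$ contained in $K$.
There is then a unique inward unit normal $n_x$ at $x$, the ball has center $x+n_x/\cC$, and
$\cC D\ge2$.
We call $K$ \emph{regular} if it is strictly convex and $\partial K$ is of class $C^\infty$.
The theorem does not assume regularity: we compute with regular bodies and take a limit at the end.

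\paragraph{Notation.}
The unit ball of $\R^n$ is $B^n$, and $\kappa$ is the $(n-1)$-dimensional volume of $B^{n-1}$.
Integrals in $dx$ or $dy$ refer to surface measure on $\partial K$, and $\mu$ is this measure
normalized to have mass one. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $\Var$ for the
variance under $\mu$, and we set $\|Q-\mu\|_\TV=\sup_A|Q(A)-\mu(A)|$.
The gradient and Laplacian of the surface $\partial K$ are $\nabla$ and $\Delta$.
For distinct $x,y\in\partial K$, we abbreviate
\[
\ell=|y-x|,\qquad \theta=\frac{y-x}{\ell},\qquad a=n_x\cdot\theta,\qquad b=-n_y\cdot\theta .
\]
So $a$ and $b$ are the cosines at the two ends of the chord from $x$ to $y$.
They are nonnegative, and they are positive if $K$ is regular.

\section{The billiard chain and the main result}

In this section we define the chain, state the theorem, and reduce it to a bound in $L^2(\mu)$.

\begin{center}
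\fbox{\begin{minipage}{.92\textwidth}
{\bf One step of the billiard from $x\in\partial K$}
\begin{enumerate}
\item Draw a unit vector $\theta$ from the \emph{cosine law} at $x$, which has density
$\max(n_x\cdot\theta,0)/\kappa$ on the unit sphere.
\item Move to the point $y$ where the ray $\{x+t\theta:t>0\}$ meets $\partial K$.
\end{enumerate}
\end{minipage}}
\end{center}

Let $X_0,X_1,\dots$ be the resulting chain and $Q_k$ the law of $X_k$.
We write $\E_x$ for the expectation over one step from $x$, and $Pf(x)=\E_x f(y)$.
A surface element $dy$ subtends the solid angle $b\,\ell^{1-n}dy$ at $x$, which gives the familiar
transition density
\begin{equation}\label{eq:density}
p(x,y)=\frac{ab}{\kappa\,\ell^{\,n-1}} .
\end{equation}
Interchanging $x$ and $y$ interchanges $a$ and $b$, so $p$ is symmetric.
Hence $\mu$ is stationary and $P$ is self-adjoint on $L^2(\mu)$.

Here is the main theorem of \cite{DV}, with the value $1/50$ for its unspecified constant.

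\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a convex body of diameter $D$ whose boundary has curvature at most $\cC$, and
let $M=\sup_A Q_0(A)/\mu(A)$. For all $k\ge0$,
\[
\|Q_k-\mu\|_\TV\le\sqrt M\left(1-\frac1{50\,\cC^2n^2D^2}\right)^k .
\]
\end{theorem}

We obtain it from the next proposition, which is proved in Section~\ref{sec:gap}.
The proposition controls both ends of the spectrum of $P$, so the chain need not be made lazy.

\begin{prop}\label{prop:gap}
For $K$ as in Theorem~\ref{thm:main} and every $f\in L^2(\mu)$ with mean zero,
\[
\|Pf\|\le\left(1-\frac1{50\,\cC^2n^2D^2}\right)\|f\| .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $M<\infty$. Then $Q_0$ has a density $f_0\le M$ with respect to $\mu$, and
$\|f_0-1\|^2\le\|f_0\|^2\le M$. By the symmetry of $p$, the density of $Q_k$ is $P^kf_0$. Therefore
\[
\|Q_k-\mu\|_\TV=\frac12\int|P^kf_0-1|\,d\mu\le\|P^k(f_0-1)\| .
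\]
Since $P$ preserves means, we can apply Proposition~\ref{prop:gap} $k$ times.
\end{proof}

Dilating $K$ changes neither the dynamics nor the product $\cC D$, so \emph{from now on $\cC=1$}.

\section{Analysis of a single step}\label{sec:step}

The goal of this section is to approximate $Pf$ by a function whose gradient we can bound.
Section~\ref{sec:chord} contains the geometry and Section~\ref{sec:gradient} the differentiation.
All we need to know about the cosine law is the following.

\begin{lemma}\label{lem:moments}
The number $m=\E_x a$ does not depend on $x$. For every unit vector $e\perp n_x$,
\[
\E_x(\theta\cdot e)^2=\frac1{n+1},\qquad \E_xa^2=\frac2{n+1},\qquad m\ge\frac1{\sqrt{n+1}} .
\]
\end{lemma}
\begin{proof}
The projection of the inward hemisphere onto $n_x^\perp$ has Jacobian $a$.
So the projection $Z$ of $\theta$ is uniform in a copy of $B^{n-1}$, and $a^2=1-|Z|^2$ has a law that
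depends only on $n$.
From $\E|Z|^j=(n-1)/(n-1+j)$ we get the two identities, as well as $\E_xa^4=8/((n+1)(n+3))$.
H\"older's inequality gives $m^2\ge(\E_xa^2)^3/\E_xa^4=(n+3)/(n+1)^2$.
\end{proof}

\subsection{Geometry of a chord}\label{sec:chord}

The curvature assumption yields three inequalities, one for each term of the derivative computed
below. The first two are standard.

\begin{lemma}\label{lem:chord}
For distinct $x,y\in\partial K$ and every unit vector $e\perp n_x$,
\[
\text{\rm(i) } a,b\le\ell/2,\qquad
\text{\rm(ii) } |n_x-n_y|\le\ell,\qquad
\text{\rm(iii) } a\,|n_y\cdot e|\le2b\ell .
\]
\end{lemma}
\begin{proof}
The unit ball centered at $x+n_x$ lies in $K$, so $y$ is not in its interior.
Thus $1\le|y-x-n_x|^2=\ell^2-2a\ell+1$, which gives $a\le\ell/2$. By symmetry, $b\le\ell/2$.

The same ball contains $x+n_x-n_y$. This point therefore lies on the inner side of the tangent plane
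at $y$, that is, $n_y\cdot(x+n_x-n_y-y)\ge0$. Equivalently,
\begin{equation}\label{eq:normals}
|n_x-n_y|^2=2(1-n_x\cdot n_y)\le2b\ell .
\end{equation}
Together with (i), this proves (ii). Finally, both $a\le a+b=(n_x-n_y)\cdot\theta$ and
$|n_y\cdot e|=|(n_x-n_y)\cdot e|$ are at most $|n_x-n_y|$, so \eqref{eq:normals} also proves (iii).
\end{proof}

\subsection{Gradient bound for a reweighted step}\label{sec:gradient}

One would like to differentiate $Pf$ itself. However, the logarithmic derivative of $p$ can be of
order $1/a$ on grazing chords, and $\E_xa^{-2}=\infty$. Weighting the step by $a$ cancels this
singularity. Given a continuous function $f$ on $\partial K$, we define its reweighted average and
its one-step standard deviation by
\[
g(x)=\frac1m\,\E_x[a\,f(y)],\qquad s(x)=\sqrt{\E_x\big(f(y)-Pf(x)\big)^2}.
\]

\begin{lemma}\label{lem:gradient}
If $K$ is regular, then $g$ is of class $C^1$ and, at every point of $\partial K$,
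\[
|g-Pf|\le\sqrt2\,s,\qquad |\nabla g|\le\frac92\,n\,s .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:density}, we have $g(x)=m^{-1}\int w(x,y)f(y)\,dy$ with
\[
w=a\,p=\frac{(a\ell)^2\,(b\ell)}{\kappa\,\ell^{\,n+2}} .
\]
Fix $y\ne x$, and let $\partial_e$ be the derivative in $x$ along a unit vector $e\perp n_x$.
Since $a\ell=n_x\cdot(y-x)$ and $b\ell=n_y\cdot(x-y)$,
\[
\partial_e(a\ell)=\ell\,\theta\cdot\partial_en_x,\qquad
\partial_e(b\ell)=n_y\cdot e,\qquad
\partial_e\ell=-\theta\cdot e .
\]
Consequently
\[
\frac{\partial_ew}{p}=a\,\partial_e\log w
=2\,\theta\cdot\partial_en_x+\frac{a\,(n_y\cdot e)}{b\ell}+(n+2)\,\frac a\ell\,(\theta\cdot e).
\]
Part (ii) of Lemma~\ref{lem:chord} implies $|\partial_en_x|\le1$, which bounds the first term.
Parts (iii) and (i) bound the second and third terms. Altogether,
\begin{equation}\label{eq:score}
\frac{|\partial_ew|}{p}\le4+\frac{n+2}2\,|\theta\cdot e| .
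\end{equation}

We next check that $g$ can be differentiated under the integral sign.
By (i) and \eqref{eq:score}, $w=O(\ell^{4-n})$ and $|\nabla_xw|=O(\ell^{3-n})$.
Take a smooth function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and replace $w$ by
the smooth kernel $\chi(\ell/\epsilon)w$. This alters $w$ and $\nabla_xw$ only where
$\ell\le2\epsilon$, and there by $O(\ell^{3-n})$. As $\partial K$ is a compact smooth manifold of
dimension $n-1$, these errors have integral $O(\epsilon^2)$, uniformly in $x$.
Letting $\epsilon\to0$ shows that $g$ is $C^1$ with $\partial_eg=m^{-1}\int(\partial_ew)f\,dy$.

For $f=1$ we have $g=1$, and hence $\int\partial_ew\,dy=0$. So for general $f$ we may subtract the
number $Pf(x)$ inside the integrals:
\[
g(x)-Pf(x)=\frac1m\,\E_x\Big[a\,\big(f(y)-Pf(x)\big)\Big],\qquad
\partial_eg(x)=\frac1m\,\E_x\Big[\frac{\partial_ew}p\,\big(f(y)-Pf(x)\big)\Big].
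\]
Now apply Cauchy--Schwarz and Lemma~\ref{lem:moments}.
The first identity gives $|g-Pf|\le\sqrt2\,s$. The second, combined with \eqref{eq:score}, gives
\[
|\partial_eg|\le\sqrt{n+1}\left(4+\frac{n+2}{2\sqrt{n+1}}\right)s
=\left(4\sqrt{n+1}+\frac{n+2}2\right)s\le(2\sqrt3+1)\,n\,s\le\frac92\,n\,s,
\]
because $n\ge2$.
\end{proof}

\section{Spectral gap}\label{sec:gap}

This section proves Proposition~\ref{prop:gap}.
The remaining ingredient is the eigenvalue bound of Li and Yau \cite{LY}, specialized to convex
surfaces. We include their maximum principle argument, which uses only the Bochner formula and the
variational description of the first eigenvalue; see \cite{Li} for a textbook treatment.

\begin{lemma}\label{lem:poincare}
If $K$ is regular, then $\Var(g)\le D^2\int|\nabla g|^2d\mu$ for every $C^1$ function $g$ on
$\partial K$.
\end{lemma}
\begin{proof}
The surface $\partial K$ is compact and connected, and $\Ric\ge0$ by convexity and the Gauss
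equation. We must show that the first positive eigenvalue $\lambda$ of $-\Delta$ is at least $1/D^2$.
Let $\Delta u=-\lambda u$ with $\max|u|=1$. Fix $\beta>\lambda$ and consider a point where
$G=|\nabla u|^2+\beta u^2$ is largest.
Suppose $\nabla u\ne0$ there. Then $\nabla G=0$ says that $\nabla u$ is an eigenvector of the Hessian
$\nabla^2u$ with eigenvalue $-\beta u$, so $|\nabla^2u|^2\ge\beta^2u^2$. The Bochner formula gives
\[
\tfrac12\Delta G=|\nabla^2u|^2+\Ric(\nabla u,\nabla u)-\lambda|\nabla u|^2
+\beta|\nabla u|^2-\beta\lambda u^2\ge(\beta-\lambda)\,G>0,
\]
which is impossible at a maximum. Thus $\nabla u=0$ at that point, and $G\le\beta$ everywhere.
Letting $\beta\downarrow\lambda$ yields $|\nabla u|^2\le\lambda(1-u^2)$, so
$|\nabla\arcsin u|\le\sqrt\lambda$ wherever $|u|<1$.

Any two points of $\partial K$ lie in a plane that meets the interior of $K$.
The section of $K$ by this plane has perimeter $\pi$ times its mean width (Cauchy's formula), hence
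at most $\pi D$. So the two points are joined in $\partial K$ by an arc of length at most $\pi D/2$.
Since $u$ has mean zero, it vanishes somewhere. Follow such an arc from a zero of $u$ until $|u|$
first reaches $1$. On the way $\arcsin u$ changes by $\pi/2$, so $\pi/2\le\sqrt\lambda\,\pi D/2$.
\end{proof}

It remains to combine the last two lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
{\bf Regular bodies.}
By density we may take $f$ continuous with mean zero. Let $g$ and $s$ be as in
Section~\ref{sec:gradient}. Since $Pf$ has mean zero, the triangle inequality and
Lemmas~\ref{lem:poincare} and~\ref{lem:gradient} give
\[
\|Pf\|=\sqrt{\Var(Pf)}\le\sqrt{\Var(g)}+\|Pf-g\|\le\Big(\frac92\,nD+\sqrt2\Big)\|s\| .
\]
Integrating $s^2=P(f^2)-(Pf)^2$ against the stationary measure shows that
$\|s\|^2=\|f\|^2-\|Pf\|^2$. As $nD\ge4$, it follows that
\[
\|f\|^2=\|Pf\|^2+\|s\|^2\le\Big[\Big(\frac92\,nD+\sqrt2\Big)^2+1\Big]\|s\|^2
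\le25\,n^2D^2\big(\|f\|^2-\|Pf\|^2\big).
\]
Rearranging and using $\sqrt{1-t}\le1-t/2$ proves the proposition for regular $K$.

\medskip\noindent{\bf Passing to the limit.}
For general $K$, consider the compact convex set $L=\{z:z+B^n\subseteq K\}$.
The convex subset $L+B^n$ of $K$ contains $\partial K$, so it equals $K$.
Every nonempty compact convex set is a Hausdorff limit of regular bodies
\cite[Section~3.4]{Schneider}; choose regular $L_j\to L$.
The parallel bodies $K_j=L_j+B^n$ are regular, have curvature at most $1$, and converge to $K$.
In particular their diameters tend to $D$.

Start each chain from its stationary distribution. We claim that the law of $(X_0,X_1)$ for $K_j$
converges weakly to its law for $K$.
Describe an oriented line by its direction $\theta$ and its intersection $z$ with $\theta^\perp$,
and give the set of lines the usual measure $dz\,d\theta$.
If the line enters the body at $x$, then $dz=(n_x\cdot\theta)\,dx$.
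So $(X_0,X_1)$ is distributed as the entry and exit points of a line drawn from this measure,
restricted to the lines that meet the interior of the body and normalized.
Almost every line either misses $K$ or meets its interior.
In the first case it misses $K_j$ for large $j$. In the second it meets the interior of $K_j$ for
large $j$, and its entry and exit points converge to those for $K$.
All the bodies lie in one ball, and the lines meeting that ball have finite measure, so the claim
follows by dominated convergence.

Let $f$ and $h$ be bounded continuous functions on $\R^n$. By the regular case and Cauchy--Schwarz,
\[
\Cov\big(h(X_0),f(X_1)\big)\le\Big(1-\frac1{50\,n^2D^2}\Big)\sqrt{\Var(h)\,\Var(f)}
\]
holds for each $K_j$, with its own diameter and uniform measure. By the claim it holds for $K$, and
by density it extends to all $f,h\in L^2(\mu)$.
Taking $f$ with mean zero and $h=Pf$ makes the left-hand side equal to $\|Pf\|^2$, which finishes
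the proof.
\end{proof}

\end{document}
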